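\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\esslim}{\operatorname*{ess\,lim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Sol}{\mathcal{T}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[Strong traces for heterogeneous conservation laws]
{Existence and failure of strong traces for \\ conservation laws with
heterogeneous flux \\ and source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
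We study boundary traces of bounded entropy solutions to scalar conservation
laws with a source term and a flux depending on time and space, without any
genuine nonlinearity assumption. In one space dimension we prove that the normal
entropy fluxes always have strong traces. In any dimension we prove the same at
outflow states, and at all states for solutions of the Dirichlet problem, which
therefore satisfy the Dubois--LeFloch boundary condition pointwise. Finally, we
show that the one-dimensional theorem fails in every higher dimension. We
construct a $C^\infty$ divergence-free flux, genuinely nonlinear at all positive
times, and an entropy solution with no strong initial trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded open set with $C^2$ boundary. The subject
of this paper is the behavior near the boundary of solutions
$u\in L^\infty(Q)$ to
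\begin{equation}\label{eq:main}
 \partial_t u+\Div_x A(t,x,u)=S(t,x,u),\qquad (t,x)\in Q:=(0,T)\times\Omega .
\end{equation}
Our only assumptions are
\begin{equation}\label{eq:ass}
 A\in C^1(\overline Q\times\R;\R^d),\qquad S(\cdot,\cdot,u)\in L^1(Q).
\end{equation}
We write $X=(t,x)$, $\Phi(X,\xi)=(\xi,A(X,\xi))$, and
$$
 q(X,u,k)=\sgn(u-k)\bigl(\Phi(X,u)-\Phi(X,k)\bigr).
$$
Following Kru\v zkov \cite{Kru}, $u$ is an \emph{entropy solution} if, for every
$k\in\R$,
\begin{equation}\label{eq:entropy}
 \Div_X q(X,u,k)\le \sgn(u-k)\bigl(S(X,u)-(\Div_xA)(X,k)\bigr)
 \quad\text{in }\mathcal D'(Q).
\end{equation}
Let $\Gamma$ be one of the sets $(0,T)\times\partial\Omega$,
$\{0\}\times\Omega$, $\{T\}\times\Omega$, and let $n$ be its outward unit normal
in $\R^{1+d}$. In the spirit of Panov \cite{Panov2}, we call $u$ a
\emph{quasi-solution} if, for every $k$, $\Div_Xq(X,u,k)$ is a signed measure
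with finite variation near each point of $\Gamma$. Entropy solutions are
quasi-solutions, see Section \ref{sec:weak}.

For a flux $A=A(u)$ and $S=0$, Vasseur \cite{Vasseur} proved that entropy
solutions have strong traces under the genuine nonlinearity condition
\begin{equation}\label{eq:gnl}
 \bigl|\{\xi \mid \zeta_0+\zeta\cdot\partial_\xi A=0\}\bigr|=0
 \quad\text{for all }(\zeta_0,\zeta)\in\R^{1+d}\setminus\{0\}.
\end{equation}
Coclite, Karlsen, and Kwon \cite{CKK} allowed bounded source terms, still with
$A=A(u)$ and \eqref{eq:gnl}, and used the traces to formulate and solve the
Dirichlet problem. For fluxes depending on $u$ alone, condition \eqref{eq:gnl}
is unnecessary, provided one asks for traces of the normal fluxes. This is due to
Panov \cite{Panov1,Panov2}, who treats quasi-solutions and continuous fluxes,
and to Kwon and Vasseur \cite{KV}. A stochastic version for initial traces was
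recently obtained in \cite{EKKM}.

Degenerate fluxes are handled in \cite{Panov1,Panov2,EKKM} by a linear change of
variables and induction on the dimension. This does not apply when the
degenerate directions vary with $(t,x)$. For heterogeneous fluxes, the trace
theorems of Aleksi\'c and Mitrovi\'c \cite{AM} and of Neves, Panov, and Silva
\cite{NPS} require non-degeneracy or related structural conditions, and the
recent work \cite{Mit} replaces these by tangential $BV$ bounds. To our
knowledge it has remained open whether a smooth heterogeneous flux needs any such
hypothesis. We show that it does not if $d=1$, and that it does if $d\ge2$.

Traces are taken along \emph{regular deformations} \cite{CF}. These are $C^1$
diffeomorphisms $\psi$ from $[0,1]\times\Gamma'$ onto a subset of $Q\cup\Gamma$,
where $\Gamma'\subset\Gamma$ is relatively open, such that $\psi(0,z)=z$ and
$\psi(s,z)\in Q$ for $s>0$. The normal characteristic speed is
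$$
 b(z,\xi)=\partial_\xi\Phi(z,\xi)\cdot n(z),\qquad z\in\Gamma .
$$
Given $u^\tau\in L^\infty(\Gamma)$ and a weight $\beta\ge0$, we consider the
following property: for every regular deformation $\psi$ and every compact
$K\subset\Gamma'$,
\begin{equation}\label{eq:trace}
 \esslim_{s\to0}\int_K\Bigl|\int_{u^\tau(z)}^{u(\psi(s,z))}\beta(z,\xi)\,d\xi\Bigr|
 \,d\mathcal H^d(z)=0 .
\end{equation}
With $\beta=|b|$, this implies that the normal component of every entropy flux
converges in $L^1(K)$ to its value at $u^\tau$. If moreover, for a.e.~$z$,
$b(z,\cdot)$ vanishes on no interval, then $u(\psi(s,\cdot))\to u^\tau$ in
$L^1(K)$. This is the case at $t=0$, where $b=-1$. On intervals where $b$
vanishes nothing can be said, as the solution $\sin(1/x)$ of $\partial_tu=0$ on
$\Omega=(0,1)$ shows.

\begin{theo}\label{th1}
Assume \eqref{eq:ass}, and let $u\in L^\infty(Q)$ be an entropy solution of
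\eqref{eq:main}. There is $u^\tau\in L^\infty(\Gamma)$ such that:
\begin{itemize}
\item[(i)] in any dimension, \eqref{eq:trace} holds with $\beta=\max\{b,0\}$;
\item[(ii)] if $d=1$, \eqref{eq:trace} holds with $\beta=|b|$.
\end{itemize}
Statement {\rm(ii)} is also true for quasi-solutions.
\end{theo}

The proof, given in Section \ref{sec:th1}, uses neither blow-up nor velocity
averaging.

We next turn to the Dirichlet problem, with $\Gamma=(0,T)\times\partial\Omega$,
$n=(0,\hat n)$, and datum $u_b\in L^\infty(\Gamma)$. The fields
$$
 q_k^+=\un_{\{u>k\}}\bigl(\Phi(X,u)-\Phi(X,k)\bigr),\qquad
 q_k^-=\un_{\{u<k\}}\bigl(\Phi(X,k)-\Phi(X,u)\bigr)
$$
always have weak normal traces $q_k^\pm\cdot n$. Otto's boundary condition
\cite{Otto}, in the form used in \cite{Vovelle,Martin}, requires that for every
$k\in\R$
\begin{equation}\label{eq:otto}
 q_k^+\cdot n\ge0\ \text{ a.e.~on }\{u_b\le k\},\qquad
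 q_k^-\cdot n\ge0\ \text{ a.e.~on }\{u_b\ge k\}.
\end{equation}
The formulation in \cite{CKK} is instead the Dubois--LeFloch form \cite{DL} of
the condition of Bardos, le Roux, and N\'ed\'elec \cite{BLN}. It requires that,
for a.e.~$z\in\Gamma$, every convex $\eta\in C^2$, and
$\partial_\xi q_\eta=\eta'\partial_\xi A$,
\begin{equation}\label{eq:DL}
 \Bigl[q_\eta(z,u^\tau)-q_\eta(z,u_b)
 -\eta'(u_b)\bigl(A(z,u^\tau)-A(z,u_b)\bigr)\Bigr]\cdot\hat n\ge0 .
\end{equation}
This presupposes a strong trace. Our second result shows that the boundary
condition itself produces one.

\begin{theo}\label{th2}
Let $d\ge1$, assume \eqref{eq:ass}, and let $u\in L^\infty(Q)$ be an entropy
solution of \eqref{eq:main}. Then \eqref{eq:otto} holds if and only if there is
$u^\tau\in L^\infty(\Gamma)$ satisfying both \eqref{eq:trace} with $\beta=|b|$
and \eqref{eq:DL}.
\end{theo}

This is proved in Section \ref{sec:th2}. Thus every well-posedness theorem in
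Otto's class, such as those of \cite{Vovelle,Martin} for heterogeneous fluxes,
holds verbatim for the pointwise formulation \eqref{eq:DL}, with no use of
\eqref{eq:gnl}.

These theorems leave out only the inflow states in dimension $d\ge2$, in the
absence of a boundary condition. Our main result is that strong traces can fail
there. We write $\T=\R/\mathbb Z$.

\begin{theo}\label{th3}
For every $d\ge2$ there are a flux $A\in C^\infty(\R\times\T^d\times\R;\R^d)$,
with $\Div_xA(t,x,\xi)=0$ for each $\xi$, and an entropy solution
$u\in C((0,1];L^1(\T^d))$ of
$$
 \partial_tu+\Div_xA(t,x,u)=0,\qquad 0\le u\le1,
$$
with the following properties:
\begin{itemize}
\item[(i)] $A(t,x,\cdot)$ satisfies \eqref{eq:gnl} at every point of
$(0,1]\times\T^d$;
\item[(ii)] as $t\to0$, $u(t)\rightharpoonup\frac12$ weakly, but
$\norm{u(t)-\frac12}_{L^1(\T^d)}\to\frac12$.
\end{itemize}
In particular, $u$ has no strong initial trace on any set of positive measure.
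\end{theo}

The proof occupies Section \ref{sec:th3}, where we also transfer the example to
a lateral boundary. It follows that the theorems of Panov and Kwon--Vasseur do
not extend to smooth heterogeneous fluxes in any dimension $d\ge2$, and that
non-degeneracy at all interior points cannot replace non-degeneracy on the
boundary. Moreover, $u$ and the constant $\frac12$ are distinct entropy solutions
with the same weakly attained initial datum, in contrast with the uniqueness
theorem of Chen and Rascle \cite{CR}. We do not know whether the flux in Theorem
\ref{th3} can be chosen real analytic.

As in Depauw's example \cite{Depauw} for the linear transport equation, the
solution passes through infinitely many scales of oscillation as $t\to0$.
Depauw's field is rough, however, and no smooth linear flux can produce this
behavior. Our mechanism is nonlinear. Different levels of $u$ are moved by
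different vector fields, as in Brenier's transport--collapse scheme
\cite{Brenier}, and this lets an arbitrarily small flux carry out a sorting
algorithm that turns fine oscillations into coarse ones.

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

\subsection{Weak boundary trace}\label{sec:weak}
Fix $L>\norm{u}_{L^\infty}$. By \eqref{eq:ass} and \eqref{eq:entropy}, an
entropy solution satisfies
\begin{equation}\label{eq:mu}
 \Div_X q(X,u,k)\le\mu\qquad\text{for all }|k|\le L,
\end{equation}
where $\mu\ge0$ is a finite measure on $Q$ independent of $k$. Test the
nonnegative measure $\mu-\Div_Xq$ with cutoffs that increase from $0$ to $1$ in
a layer of width $\eps$ along $\Gamma$. Their gradients are bounded in $L^1$, so
this measure is finite near each point of $\Gamma$. Hence $u$ is a
quasi-solution.

Now let $u$ be any quasi-solution. We have
\begin{gather*}
 q(X,u,-L)=\Phi(X,u)-\Phi(X,-L),\\
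 q_k^++q_k^-=q(X,u,k),\qquad q_k^+-q_k^-=\Phi(X,u)-\Phi(X,k),
\end{gather*}
so $\Div_Xq_k^\pm$ are also finite near each point of $\Gamma$. In terms of the
kinetic function $f(X,\xi)=\un_{\{u(X)>\xi\}}$,
\begin{equation}\label{eq:kin}
 q_k^+=\int_k^L\partial_\xi\Phi\, f\,d\xi,\qquad
 q_k^-=\int_{-L}^k\partial_\xi\Phi\,(1-f)\,d\xi .
\end{equation}

We use the theorem of Chen and Frid \cite{CF} in the following local form. If
$V$ is a bounded field and $\Div_X V$ is a measure finite near each point of
$\Gamma$, there is $V\cdot n\in L^\infty(\Gamma)$ such that, for every regular
deformation and compact $K\subset\Gamma'$,
$$
 \esslim_{s\to0}V(\psi(s,\cdot))\cdot n_s=V\cdot n
 \quad\text{weakly-$\star$ in }L^\infty(K).
$$
Here $n_s$ is the outward normal of the deformed surface, and $n_s\to n$
uniformly on $K$. Put $f_\psi(s,z,\xi)=f(\psi(s,z),\xi)$.

\begin{lemm}\label{lem:weak}
There is a measurable function $f^\tau:\Gamma\times(-L,L)\to[0,1]$,
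nonincreasing in $\xi$, such that for every regular deformation
$$
 \esslim_{s\to0}\,b\,f_\psi(s,\cdot,\cdot)=b\,f^\tau
 \quad\text{weakly-$\star$ in }L^\infty(K\times(-L,L)).
$$
Moreover, $q_k^+\cdot n=\int_k^Lbf^\tau d\xi$ and
$q_k^-\cdot n=\int_{-L}^kb(1-f^\tau)\,d\xi$.
\end{lemm}

\begin{proof}
By \eqref{eq:kin} and the continuity of $\partial_\xi\Phi$, the integral
$\int_k^Lbf_\psi(s)\,d\xi$ differs from $q_k^+(\psi(s,\cdot))\cdot n_s$ by a
uniform $o(1)$. It therefore converges weakly-$\star$ to $q_k^+\cdot n$, for all
rational $k$ simultaneously, as $s\to0$ outside a null set. By the density of
step functions of $\xi$, $bf_\psi(s)$ has a weak-$\star$ limit that does not
depend on $\psi$. On each of countably many pieces of $\Gamma$, let $f^\tau$ be
a weak-$\star$ cluster point of $f_\psi(s)$ along the admissible values of $s$,
for one choice of $\psi$. The two formulas follow from \eqref{eq:kin}.
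\end{proof}

Let $J(z)$ be the interior of the interval $\{\xi\mid 0<f^\tau(z,\xi)<1\}$,
which may be empty, and define
$$
 u^\tau(z)=-L+\bigl|\{\xi\in(-L,L)\mid f^\tau(z,\xi)>\tfrac12\}\bigr| .
$$
Then $f^\tau(z,\xi)=\un_{\{u^\tau(z)>\xi\}}$ for a.e.~$\xi\notin J(z)$.

\begin{lemm}\label{lem:criterion}
Let $\beta=\max\{b,0\}$ or $\beta=|b|$. If $\beta(z,\cdot)=0$ on $J(z)$ for
a.e.~$z\in\Gamma$, then \eqref{eq:trace} holds.
\end{lemm}

\begin{proof}
Put $e=\un_{\{u^\tau>\xi\}}$. Since $\beta$ is a bounded multiple of $b$, Lemma
\ref{lem:weak} gives $\beta f_\psi(s)\rightharpoonup\beta f^\tau=\beta e$. The
integral in \eqref{eq:trace} equals
$$
 \int_K\int_{-L}^L\beta\,|f_\psi(s)-e|\,d\xi\,d\mathcal H^d
 =\int_K\int_{-L}^L(1-2e)\,\beta\,(f_\psi(s)-e)\,d\xi\,d\mathcal H^d ,
$$
and so it tends to zero.
\end{proof}

It remains to study $J(z)$, which is a local question. Write $\Gamma$ locally as
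a $C^2$ graph and flatten it by a shear, which has unit Jacobian. In the new
variables $X=(s,y)\in(0,\delta_0)\times O$, with $O\subset\R^d$ a ball, $\Gamma$
is $\{s=0\}$. The transformed flux, still denoted by $\Phi=(\Phi_0,\Phi')$, is
of class $C^1$. Relations \eqref{eq:mu} and \eqref{eq:kin} are preserved, and
$\partial_\xi\Phi_0(0,y,\xi)$ is a negative multiple of $b$.

\subsection{Strong boundary trace at outflow states}
The next proof is Kru\v zkov's doubling of variables, with a one-sided kernel.

\begin{lemm}\label{lem:outflow}
If $u$ is an entropy solution, then $b(z,\cdot)\le0$ on $J(z)$ for a.e.~$z$.
\end{lemm}

\begin{proof}
The open set $\{b>0\}$ is covered by countably many boxes
$O\times(k_1,k_2)$ for which $\partial_\xi\Phi_0\le-c<0$ on
$(0,\delta_0)\times O\times[k_1,k_2]$, with $\delta_0$ small. It suffices to show
that $f^\tau\in\{0,1\}$ a.e.~on such a box.

Let $v=\max\{k_1,\min\{u,k_2\}\}$. For $k\in[k_1,k_2]$ we have
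$q(X,v,k)=q(X,u,k)-q_{k_2}^+-q_{k_1}^-$. Hence
\begin{equation}\label{eq:nu}
 \Div_Xq(X,v,k)\le\nu:=\mu+|\Div_Xq^+_{k_2}|+|\Div_Xq^-_{k_1}| ,
\end{equation}
and $\nu$ is finite on $(0,\delta_0)\times O$ if the box is small.

Let $\omega$ be a smooth probability density supported in the half of the unit
ball where $s>0$, and let $\omega_\eps=\eps^{-1-d}\omega(\cdot/\eps)$. Fix
$\chi\in C_c^\infty(O;[0,1])$, $\delta<\delta_0/3$, and
$\eps<\min\{\delta,\operatorname{dist}(\operatorname{supp}\chi,\partial O)\}$.
Let $g$ be a Lipschitz function with values in $[0,1]$ and support in
$(0,2\delta]$, and put $\zeta(X)=g(s)\chi(y)$. The function
$\zeta(X)\omega_\eps(X'-X)$ is compactly supported in $(0,3\delta)\times O$ in
both variables, however close the support of $g$ is to $0$.

Write $v=v(X)$ and $v'=v(X')$. Use this test function in \eqref{eq:nu}, once in
$X$ with $k=v'$ and once in $X'$ with $k=v$. Integrate in the other variable and
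add. The terms containing $\nabla\omega_\eps$ combine into
$$
 \iint\zeta(X)\bigl[q(X',v,v')-q(X,v,v')\bigr]\cdot\nabla\omega_\eps(X'-X)\,dX\,dX' .
$$
This is $O(\delta)$, because the bracket is $O(\eps)$ and
$\norm{\nabla\omega_\eps}_{L^1}=O(1/\eps)$. The term containing $\nabla\chi$ is
also $O(\delta)$. The first component of $q(X,v,v')$ is
$-|\Phi_0(X,v)-\Phi_0(X,v')|$, so we obtain
$$
 \iint g'(s)\chi(y)\,|\Phi_0(X,v)-\Phi_0(X,v')|\,\omega_\eps(X'-X)\,dX\,dX'
 \le r(\delta),
$$
where $r(\delta)=C\delta+2\nu((0,3\delta)\times O)$ tends to $0$ with $\delta$.

Let $g$ approximate the function that is $0$ on $(0,s)$, is $1$ on $(s,\delta)$,
and decreases linearly to $0$ on $(\delta,2\delta)$. Put
$v_\eps(X)=\int v(X')\omega_\eps(X'-X)\,dX'$. For a.e.~$s\in(0,\delta)$ we find
\begin{align*}
 c\int\chi\,|v(s,y)-v_\eps(s,y)|\,dy
 &\le r(\delta)\\
 &\quad+\frac C\delta\int_{(\delta,2\delta)\times O}\chi
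 \int|v-v'|\,\omega_\eps(X'-X)\,dX'\,dX .
\end{align*}
The last term does not depend on $s$ and tends to $0$ with $\eps$. Choosing first
$\delta$ and then $\eps$, we make the right-hand side arbitrarily small. Since
$v_\eps$ is continuous up to $s=0$, the family $v(s,\cdot)$ is Cauchy in
$L^1(\chi\,dy)$ as $s\to0$ outside a null set. So it has a limit $v^\tau$ in
$L^1_{\rm loc}(O)$. For $\xi\in(k_1,k_2)$ we have $f=\un_{\{v>\xi\}}$, and hence
$f^\tau=\un_{\{v^\tau>\xi\}}$ a.e.~on the box.
\end{proof}

\subsection{Strong boundary trace in one space dimension}
The idea is that two flows in the plane that occupy disjoint sets cannot cross.
A non-crossing property of this kind underlies Marconi's work on Burgers'
equation \cite{Marconi}. The potential used below is a standard tool for
one-dimensional continuity equations, see for example \cite{Gusev}.

\begin{lemm}\label{lem:planar}
Let $O\subset\R$ be an interval. Let $V_i=(\rho_i,j_i)$, $i=1,2$, be bounded
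fields on $(0,\delta_0)\times O$ whose divergences are finite measures. Assume
that, for some $\Lambda>0$,
$$
 |j_i|\le\Lambda\rho_i,\qquad \rho_1\rho_2=0\quad\text{a.e.}
$$
Then the weak-$\star$ traces $\rho_i^0=\esslim_{s\to0}\rho_i(s,\cdot)$ satisfy
$\rho_1^0\rho_2^0=0$ a.e.
\end{lemm}

\begin{proof}
After multiplying by a nonnegative cutoff in $y$, we may assume that $O=\R$ and
that the fields vanish for large $|y|$.

\emph{Step 1: divergence-free fields.} Suppose that $\Div V_i=0$ for $0<s<h$.
The function $\Psi(s,y)=\int_{-\infty}^y(\rho_1+\rho_2)(s,y')\,dy'$ has gradient
$(-j_1-j_2,\rho_1+\rho_2)$, so it is Lipschitz up to $s=0$. Also
$$
 \nabla\Psi\cdot V_1=-\nabla\Psi\cdot V_2=\rho_2j_1-\rho_1j_2=0 .
$$
Thus $G(\Psi)V_i$ is divergence free for every $G\in C^1(\R)$. It follows that,
for a.e.~$s\in(0,h)$,
$$
 \Psi(s,\cdot)_\#\bigl(\rho_i(s,y)\,dy\bigr)
 =\Psi(0,\cdot)_\#\bigl(\rho_i^0(y)\,dy\bigr),\qquad i=1,2 .
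$$
The nondecreasing map $\Psi(s,\cdot)$ is injective outside its intervals of
constancy, and on those intervals $\rho_1(s,\cdot)=\rho_2(s,\cdot)=0$ a.e. Since
$\rho_1\rho_2=0$, the two measures on the left are mutually singular for
a.e.~$s$. Pulling back a separating Borel set by $\Psi(0,\cdot)$ shows that
$\rho_1^0\,dy$ and $\rho_2^0\,dy$ are mutually singular.

\emph{Step 2: removing the divergence.} Let $(\rho,j)=V$ be one of the two
fields, let $h<\delta_0/2$, and put $m(h)=|\Div V|((0,2h)\times\R)$. We claim
that there is a divergence-free field $(\tilde\rho,\tilde\jmath)$ on
$(0,h)\times\R$ with
\begin{equation}\label{eq:tilde}
 0\le\tilde\rho\le\rho,\qquad |\tilde\jmath|\le\Lambda\tilde\rho,\qquad
 \int(\rho-\tilde\rho)(s,y)\,dy\le m(h)\quad\text{for a.e.~}s .
\end{equation}
Mollify $V$ at scale $\eps<h$ with a one-sided kernel, and add $\eps$ to the
first component. This gives a smooth field $(\rho^\eps,j^\eps)$ on
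$[0,h]\times\R$ with $\rho^\eps>0$. Let $Y(s,y)$ be the flow of
$a^\eps=j^\eps/\rho^\eps$, and put $H(s,y)=\rho^\eps(s,Y)\,\partial_yY$. Then
$\partial_sH=\Div(\rho^\eps,j^\eps)(s,Y)\,\partial_yY$, so
$\iint|\partial_sH|\le m(h)$. Define $\tilde\rho^\eps$ by
$$
 \tilde\rho^\eps(s,Y(s,y))\,\partial_yY(s,y)=\min_{0\le s'\le h}H(s',y).
$$
The field $(\tilde\rho^\eps,a^\eps\tilde\rho^\eps)$ is divergence free and
satisfies \eqref{eq:tilde} with $\rho^\eps$ in place of $\rho$. A weak-$\star$
limit as $\eps\to0$ proves the claim.

Step 1 applies to the two modified fields and gives
$\tilde\rho_1^0\tilde\rho_2^0=0$. By \eqref{eq:tilde},
$\int\min\{\rho_1^0,\rho_2^0\}\,dy\le m_1(h)+m_2(h)$, and this tends to $0$ with
$h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Statement (i) follows from Lemmas \ref{lem:criterion} and \ref{lem:outflow}.

For (ii), let $d=1$ and let $u$ be a quasi-solution. Cover $\{b\ne0\}$ by
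countably many small boxes $O\times(k_1,k_2)$ such that
$\pm\partial_\xi\Phi_0\ge c>0$ on $(0,\delta_0)\times O\times[k_1,k_2]$, with a
fixed sign on each box. For rational $k\in(k_1,k_2)$ put
\begin{align*}
 V_1&=\pm(q_k^+-q_{k_2}^+)=\pm\int_k^{k_2}\partial_\xi\Phi\,f\,d\xi,\\
 V_2&=\pm(q_k^--q_{k_1}^-)=\pm\int_{k_1}^{k}\partial_\xi\Phi\,(1-f)\,d\xi .
\end{align*}
These fields satisfy $|j_i|\le\Lambda\rho_i$ for some $\Lambda$. The first
vanishes where $u\le k$ and the second where $u\ge k$. By Lemmas \ref{lem:weak}
and \ref{lem:planar}, for a.e.~$z\in O$ and all such $k$,
$$
 \Bigl(\int_k^{k_2}|b|f^\tau\,d\xi\Bigr)
 \Bigl(\int_{k_1}^k|b|(1-f^\tau)\,d\xi\Bigr)=0 .
$$
Both factors would be positive if $k\in J(z)$, so $J(z)$ does not meet
$(k_1,k_2)$. Hence $b(z,\cdot)=0$ on $J(z)$ for a.e.~$z$, and Lemma
\ref{lem:criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

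Take $L>\max\{\norm u_{L^\infty},\norm{u_b}_{L^\infty}\}$ and assume
\eqref{eq:otto}. By Lemma \ref{lem:weak} and continuity in $k$, for a.e.~$z$,
\begin{equation}\label{eq:otto2}
 \int_k^Lbf^\tau\,d\xi\ge0\ \text{ for }k\ge u_b(z),\qquad
 \int_{-L}^kb(1-f^\tau)\,d\xi\ge0\ \text{ for }k\le u_b(z).
\end{equation}
Suppose that $J(z)=(k_-,k_+)$ is not empty, and let $k\in J(z)$. By Lemma
\ref{lem:outflow}, $b\le0$ on $J(z)$. If $k\ge u_b(z)$, the first inequality
reads $\int_k^{k_+}bf^\tau\,d\xi\ge0$. Since $f^\tau>0$ on $(k,k_+)$, it forces
$b=0$ there. If $k\le u_b(z)$, the second inequality forces $b=0$ on $(k_-,k)$ in
the same way. In either case $b(z,k)=0$ by continuity. Lemma
\ref{lem:criterion} now gives \eqref{eq:trace} with $\beta=|b|$.

We may therefore replace $f^\tau$ by $\un_{\{u^\tau>\xi\}}$ in \eqref{eq:otto2}.
The left-hand side of \eqref{eq:DL} equals
$$
 \int_{u_b}^{u^\tau}\bigl(\eta'(\xi)-\eta'(u_b)\bigr)b\,d\xi=
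 \begin{cases}
 \displaystyle\int_{u_b}^{u^\tau}\eta''(k)\int_k^{u^\tau}b\,d\xi\,dk,& u^\tau\ge u_b,\\[3mm]
 \displaystyle\int_{u^\tau}^{u_b}\eta''(k)\int_{u^\tau}^kb\,d\xi\,dk,& u^\tau\le u_b,
 \end{cases}
$$
and this is nonnegative by \eqref{eq:otto2}.

Conversely, \eqref{eq:trace} with $\beta=|b|$ gives
$bf^\tau=b\un_{\{u^\tau>\xi\}}$. By the last formula, \eqref{eq:DL} for all
convex $\eta$ then implies \eqref{eq:otto2}, and hence \eqref{eq:otto}.\qed

\section{An entropy solution without a strong trace}\label{sec:th3}

Until the last subsection we take $d=2$ and write $x=(x_1,y)\in\T^2$. Functions
of $y$ are regarded as functions on $\T^2$, and $\norm\cdot_1$ is the norm of
$L^1(\T^2)$.

A flux is \emph{admissible on a time interval $I$} if it is smooth on
$\R\times\T^2\times\R$, is divergence free in $x$ for each $\xi$, and vanishes
for $t$ outside a compact subset of the interior of $I$. We write
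$\norm A_{(m)}$ for its $C^m$ norm on $\R\times\T^2\times[-m,m]$. The operator
$\Sol_A$ maps data with values in $[0,1]$, given at the beginning of $I$, to the
entropy solution at the end of $I$.

We use three standard consequences of Kru\v zkov's theory \cite{Kru} for smooth
divergence-free fluxes.
\begin{itemize}
\item[(K1)] Entropy solutions exist and are unique, stay in $[0,1]$, and are
continuous in time with values in $L^1$. The solution operator is an $L^1$
contraction.
\item[(K2)] If $v$ is Lipschitz on $[t',t'']\times\T^2$ with values in $[0,1]$,
and $I=[t',t'']$, then
$\norm{\Sol_Av(t')-v(t'')}_1\le\norm{\partial_tv+\Div_xA(t,x,v)}_{L^1(I\times\T^2)}$.
\item[(K3)] Suppose that two fluxes, and two initial data, coincide for $y$ in an
open interval $J$. Let
$\Lambda\ge\int_I\sup|\partial_\xi A_2|\,dt$, the supremum being taken over
$x\in\T\times J$ and $\xi\in[0,1]$. Then the solutions coincide at the points
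with $y\in J$ and $\operatorname{dist}(y,\partial J)>\Lambda$.
\end{itemize}

For $P\in\N$, let $\mathcal E_P$ be the family of finite unions of intervals in
$\T$ that have measure $\frac12$ and are invariant under translation by $1/P$.
The core of the construction is the following statement.

\begin{prop}\label{prop:step}
Let $\eps>0$, $m,P\in\N$, and a compact interval $I$ of positive length be given.
There are a flux $A$ admissible on $I$, a set $F\in\mathcal E_P$, and $P'\in\N$
such that
$$
 \norm A_{(m)}\le\eps,\qquad
 \norm{\Sol_A\un_E-\un_F}_1\le\eps\quad\text{for every }E\in\mathcal E_{P'} .
$$
\end{prop}

\subsection{Translating the upper part of a solution}
Fix $\delta\in(0,\frac1{10})$ and a level $c\in(0,1)$. Choose smooth functions
$\lambda$, $B$, $\theta$ as follows:
\begin{itemize}
\item $\lambda\ge0$ is supported in the interior of a time interval $I$, and
$\int\lambda=1$;
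\item $B:\T\to[0,1]$ equals $1$ on $[\delta,\frac12]$ and $0$ on
$[\frac12+\delta,1]$;
\item $\theta(\xi)=\xi-c$ for $\xi\ge c$, $\theta'=0$ for $\xi\le c-\delta$, and
$0\le\theta'\le1$. On $(c-\delta,c)$, $\theta'$ is real analytic and not a
polynomial.
\end{itemize}
The last requirement is needed only for Theorem \ref{th3}(i). For $M\in\N$ and
$w\in C^\infty(\T)$, the flux
\begin{equation}\label{eq:Aw}
 A^w(t,x,\xi)=\frac{\lambda(t)\theta(\xi)}{2M}
 \Bigl(1-w'(y)B(Mx_1),\;Mw(y)B'(Mx_1)\Bigr)
\end{equation}
is admissible on $I$. It carries the part of $u$ above the level $c$ through thin
strips, in which this part is displaced in the $y$ direction.

\begin{lemm}\label{lem:shift}
Let $w\equiv h$, where $1/(2h)\in\N$. Let $u_0(y)$ be a $2h$-periodic step
function with values in $[0,1]$ such that
\begin{equation}\label{eq:compat}
 (u_0(y)-c)(u_0(y+h)-c)\ge0\quad\text{a.e.}
\end{equation}
Put $u_1(y)=\min\{u_0(y),c\}+(u_0(y+h)-c)^+$. Then
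$\norm{\Sol_{A^h}u_0-u_1}_1\le14\delta$.
\end{lemm}

\begin{proof}
Replace $u_0$ by $c+(u_0-c)\chi$, where $\chi$ is an $h$-periodic Lipschitz
cutoff vanishing near the jumps of $u_0$. This preserves \eqref{eq:compat}, so by
(K1) we may assume that $u_0$ is Lipschitz. Take $\int^t\lambda$ as the new time
and $r=Mx_1\in\T$ as the new first coordinate. By (K2), it suffices to find an
approximate Lipschitz solution of
$$
 \partial_tv+\Div\bigl(\theta(v)V\bigr)=0,\qquad
 V=\tfrac12\bigl(1,hB'(r)\bigr),\qquad 0\le t\le1 .
$$
With $\varphi=(u_0-c)^+$, define
$$
 p(t,r,y)=\bigl(1-B(r-\tfrac t2)\bigr)\,\varphi\bigl(y-hB(r)\bigr)
 +B(r-\tfrac t2)\,\varphi\bigl(y-hB(r)+h\bigr).
$$
This is a function of $r-\frac t2$ and $y-hB(r)$, so
$\partial_tp+V\cdot\nabla p=0$.

Let $\Sigma=[0,\delta]\cup[\frac12,\frac12+\delta]$. For $r\notin\Sigma$ we have
$B(r)\in\{0,1\}$ and $B(r-\frac12)=1-B(r)$. Since $\varphi(y-h)=\varphi(y+h)$,
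it follows that, for such $r$, $p$ is a convex combination of $\varphi(y)$ and
$\varphi(y+h)$, with
$$
 p(0,r,y)=\varphi(y),\qquad p(1,r,y)=\varphi(y+h).
$$
Let $\omega(r)$ be a smooth function equal to $1$ on $\Sigma$, monotone on each
of the four intervals of length $\delta$ adjacent to $\Sigma$, and zero
elsewhere. Put
$$
 g(r,y)=\omega(r)\,c+(1-\omega(r))\min\{u_0(y),c\},\qquad v=g+p .
$$
Then $0\le v\le1$. Outside the support of $\omega$, which has measure at most
$6\delta$, we have $v(0)=u_0$ and $v(1)=u_1$.

Where $g<c$ we have $r\notin\Sigma$ and $u_0(y)<c$, so $p=0$ by
\eqref{eq:compat}. Where $g=c$ we have $\theta(v)=p$ and $\theta(g)=0$. Thus
$\theta(v)=p+\theta(g)$ everywhere. Since $g\equiv c$ on $\Sigma$ and $B'=0$
outside $\Sigma$,
$$
 \partial_tv+\Div\bigl(\theta(v)V\bigr)=V\cdot\nabla\theta(g)
 =\tfrac12\partial_r\theta(g).
$$
For fixed $y$, $\theta(g)$ takes values in $[-\delta,0]$ and varies only on four
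intervals, on each of which it is monotone. The residual therefore has $L^1$ norm
at most $2\delta$. By (K1) and (K2), the total error is at most
$6\delta+2\delta+6\delta$.
\end{proof}

\subsection{A nearly symmetric coloring}
We now color $\T$ with $N$ colors so that every transposition of colors is
realized, on most of $\T$, by very short translations. The argument is a coupling
on a binary tree, of the kind familiar from Vershik's theory of filtrations
\cite{Vershik}.

\begin{lemm}\label{lem:tree}
For $N\ge2$ and $\delta>0$ there are transpositions $\tau_1,\dots,\tau_D$ of
$\{1,\dots,N\}$ with the following property. For $(d_1,\dots,d_D)\in\{0,1\}^D$,
put $\Pi_i=\tau_1^{d_1}\cdots\tau_i^{d_i}$ and $\Pi_0=\mathrm{id}$. Then, for
each transposition $\sigma$, all but a fraction $\delta$ of the strings
$(d_1,\dots,d_D)$ admit an index $i\in\{1,\dots,D\}$ with
\begin{equation}\label{eq:match}
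 \sigma\,\Pi_{i-1}=\Pi_{i-1}\,\tau_i .
\end{equation}
\end{lemm}

\begin{proof}
Choose the $\tau_i$ and the $d_i$ independently and uniformly, and let
$R=\binom N2$. The transposition $\Pi_{i-1}^{-1}\sigma\Pi_{i-1}$ is determined by
the choices with index less than $i$. Conditionally on these, it equals $\tau_i$
with probability $1/R$. Hence \eqref{eq:match} fails for all $i$ with probability
$(1-1/R)^D$. For some choice of the $\tau_i$, the sum over $\sigma$ of the bad
fractions is then at most $R(1-1/R)^D$. This is less than $\delta$ for large $D$.
\end{proof}

Take scales $1=\ell_0>\ell_1>\dots>\ell_D$ with $\ell_{i-1}/(2\ell_i)\in\N$, and
let $\ell=\ell_D/N$. Define
$$
 d_i(y)=\lfloor y/\ell_i\rfloor\bmod2,\qquad
 s(y)=1+\bigl(\lfloor y/\ell\rfloor\bmod N\bigr),
$$
and give $y$ the color
$$
 \kappa(y)=\tau_1^{d_1(y)}\cdots\tau_D^{d_D(y)}\bigl(s(y)\bigr).
$$
Under Lebesgue measure, $d_1,\dots,d_D,s$ are independent and uniformly
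distributed. So each color occupies measure $1/N$. The function $\kappa$ is
$2\ell_1$-periodic and is constant on the intervals $[j\ell,(j+1)\ell)$.

Condition \eqref{eq:match} involves only $d_1,\dots,d_{i-1}$, which are constant
on each interval $J=[j\ell_{i-1},(j+1)\ell_{i-1})$. We call $J$ a
\emph{$\sigma$-cell of index $i$} if $i$ is the first index for which
\eqref{eq:match} holds on $J$. The $\sigma$-cells are disjoint, and their total
length is at least $1-\delta$. Translation by $\ell_i$ flips $d_i$ and preserves
$d_{i+1},\dots,d_D,s$. By \eqref{eq:match}, on a $\sigma$-cell of index $i$ the
coloring therefore agrees with a $2\ell_i$-periodic function $\tilde\kappa$
satisfying
\begin{equation}\label{eq:sym}
 \tilde\kappa(y+\ell_i)=\sigma\tilde\kappa(y).
\end{equation}

\subsection{Two elementary moves}
Let $P'\in\N$ satisfy $P'\ell\in\N$, and let $E\in\mathcal E_{P'}$. A
\emph{state} assigns to each color $j$ a pair $(U_j(0),U_j(1))\in[0,1]^2$. It
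represents the function
$$
 y\mapsto U_{\kappa(y)}\bigl(\un_E(y)\bigr).
$$
We consider two moves. Each leaves the colors not mentioned unchanged.

\emph{Splitting.} If color $j$ holds $(a,1)$ and color $k$ holds $(c,c)$, with
$a<c<1$, replace these pairs by $(a,c)$ and $(c,1)$ respectively.

\emph{Averaging.} If color $k$ holds $(a,a')$, replace this pair by
$(\frac{a+a'}2,\frac{a+a'}2)$.

\begin{lemm}\label{lem:moves}
Fix $N$, $\delta\in(0,\frac1{10})$, $\eps>0$, $m,P\in\N$, and finitely many
moves, each with its own time interval. One can choose the scales $\ell_i$, with
$1/(2\ell_1)$ a multiple of $P$, the integer $P'$, and for each move an
admissible flux $A$ with $\norm A_{(m)}\le\eps$, such that the following holds.
For every $E\in\mathcal E_{P'}$, the operator $\Sol_A$ performs the move with an
$L^1$ error at most $20\delta$.
\end{lemm}

\begin{proof}
Fix $\chi\in C_c^\infty((0,1);[0,1])$ with $\chi=1$ on $[\delta,1-\delta]$. Fix
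also the transpositions of Lemma \ref{lem:tree} and the functions
$\lambda,B,\theta$ for each move.

\emph{Splitting.} Let $\sigma=(j\,k)$. We use the flux \eqref{eq:Aw} with
$$
 w(y)=\ell_i\,\chi\Bigl(\frac{y-\inf J}{\ell_{i-1}}\Bigr)
 \quad\text{on each $\sigma$-cell $J$ of index $i$},
$$
and $w=0$ elsewhere. First choose $M$ so large that
$\norm{A^0}_{(m)}\le\eps/2$ for all splitting moves. With $M$ fixed,
$$
 \norm{A^w-A^0}_{(m)}\le C\norm w_{C^{m+1}}
 \le C'\max_i\ell_i\,\ell_{i-1}^{-m-1},
$$
where $C'$ does not depend on the scales. Choose $\ell_1,\dots,\ell_D$
successively, so small that this is at most $\eps/2$ and that
$\ell_i\norm{B'}_\infty\le\delta\ell_{i-1}$, with $1/(2\ell_1)$ a multiple of
$P$.

On a $\sigma$-cell $J$ of index $i$, the datum agrees with the
$2\ell_i$-periodic function $u_0(y)=U_{\tilde\kappa(y)}(\un_E(y))$. The set $E$
is invariant under translation by $\ell_i$, so \eqref{eq:sym} gives
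$$
 u_0(y+\ell_i)=U_{\sigma\tilde\kappa(y)}(\un_E(y)).
$$
Hence \eqref{eq:compat} holds with $h=\ell_i$. Indeed, on the colors $j$ and $k$
one factor vanishes, and on the other colors the two factors are equal. The
function $u_1$ of Lemma \ref{lem:shift} equals $\min\{U_j,c\}$ on color $j$ and
$\max\{U_j,c\}$ on color $k$, and it equals $u_0$ elsewhere. This is exactly the
result of the move.

Both $u_1$ and $\Sol_{A^h}u_0$ are $2\ell_i$-periodic in $y$. By Lemma
\ref{lem:shift}, their $L^1$ distance on $\T\times J$ is therefore at most
$14\delta|J|$. By (K3) with $\Lambda=\delta\ell_{i-1}$, the actual solution
coincides with $\Sol_{A^h}u_0$ on $\T\times J$, except within distance
$2\delta|J|$ of the endpoints of $J$. Adding these end portions and the
complement of the $\sigma$-cells, we get a total error of at most
$14\delta+4\delta+\delta$.

\emph{Averaging.} The scales are now fixed. Let $w(y)=\chi(y/\ell-j)$ on each
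interval $[j\ell,(j+1)\ell)$ of color $k$, and let $w=0$ elsewhere. We use the
admissible flux
\begin{equation}\label{eq:burgers}
 A=\alpha\,\lambda(t)\,\frac{\xi^2}2
 \bigl(-w'(y)\sin2\pi x_1,\;2\pi w(y)\cos2\pi x_1\bigr),
\end{equation}
with $\alpha>0$ so small that $\norm A_{(m)}\le\eps$ and
$2\pi\alpha\le\delta\ell$. On the other colors the flux vanishes, and by (K3) the
solution does not change there.

On an interval of color $k$, except within distance $2\delta\ell$ of its
endpoints, (K3) shows that the solution coincides with the one for $w\equiv1$ and
the $1/P'$-periodic datum $U_k(\un_E)$. For each $x_1$ this is a solution of
Burgers' equation in $y$, with coefficient $2\pi\alpha\lambda(t)\cos2\pi x_1$.
Its mean over a period is conserved and equals $\frac{a+a'}2$. By Ole\u\i nik's
one-sided Lipschitz estimate \cite{Oleinik}, its final value differs from this
mean by at most
$$
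 \min\Bigl\{1,\ \frac1{2\pi\alpha P'|\cos2\pi x_1|}\Bigr\}.
$$
We choose $P'$ last, with $P'\ell\in\N$ and so large that the integral of this
bound over $x_1$ is at most $\delta$. The total error is at most $5\delta$. None
of the choices depends on $E$.
\end{proof}

\subsection{From fine to coarse oscillations}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Choose an even $N$ with $N^{-1/2}\le\eps$. The function $\un_E$ corresponds to
the state in which every color holds $(0,1)$. Let $Z_k$ be a binomial random
variable with parameters $k$ and $\frac12$, and put
$$
 c_i^k=\mathbb P(Z_k<i),\qquad 0\le i\le k+1 .
$$
Then
$$
 0=c_0^k<c_1^k<\dots<c_{k+1}^k=1,\qquad
 c_i^k=\tfrac12\bigl(c_{i-1}^{k-1}+c_i^{k-1}\bigr)\quad(1\le i\le k).
$$

We proceed in $N$ stages. After stage $k$, the colors $1,\dots,k$ will hold the
constants $c_1^k,\dots,c_k^k$ in some order, and the other colors will still hold
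$(0,1)$. Suppose that stage $k-1$ is complete. Split the pair $(0,1)$ of color
$k$ with the constant $c_1^{k-1}$. Split the resulting pair $(c_1^{k-1},1)$ with
$c_2^{k-1}$, and so on. After $k-1$ splittings, the first $k$ colors hold the
pairs
$$
 (c_{i-1}^{k-1},c_i^{k-1}),\qquad i=1,\dots,k .
$$
Averaging each of them completes stage $k$. The whole procedure consists of
$\sum_{k=1}^N(2k-1)=N^2$ moves and depends only on $N$.

Choose $\delta<\frac1{10}$ with $20N^2\delta\le\eps/2$, divide $I$ into $N^2$
consecutive intervals, and apply Lemma \ref{lem:moves}. Let $A$ be the sum of the
resulting fluxes. Their supports in time are disjoint, so $\norm A_{(m)}\le\eps$.
By (K1) the errors add, so $\Sol_A\un_E$ lies within $\eps/2$ of the function $v$
represented by the final state.

Let $F$ be the set of points whose color ends up holding $c_i^N$ with $i>N/2$. It
has measure $\frac12$ and is $2\ell_1$-periodic, so $F\in\mathcal E_P$. Finally,
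\begin{align*}
 \norm{v-\un_F}_1
 &=\frac1N\Bigl(\sum_{1\le i\le N/2}\mathbb P(Z_N<i)
 +\sum_{N/2<i\le N}\mathbb P(Z_N\ge i)\Bigr)\\
 &=\frac1N\,\mathbb E\Bigl|Z_N-\frac N2\Bigr|\le\frac1{2\sqrt N}\le\frac\eps2 .
 \qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $d=2$, $t_k=2^{1-k}$, and $I_k=[t_{k+1},t_k]$. Starting with $P_1=1$, apply
Proposition \ref{prop:step} on $I_k$ with $\eps=2^{-k}$, $m=k$, and $P=P_k$. This
gives a flux $A^{(k)}$, a set $F_k\in\mathcal E_{P_k}$, and an integer $P'$. We
put $P_{k+1}=(k+1)P'$. Then $P_k\to\infty$, and
$$
 \norm{\Sol_{A^{(k)}}\un_{F_{k+1}}-\un_{F_k}}_1\le2^{-k}.
$$
The series $\sum_kA^{(k)}$ converges in $C^m$ on compact sets, for every $m$.

We now add a small genuinely nonlinear term. Let $G(\xi)=(\xi^3,\xi^4)$. There is
$\gamma_k>0$ such that adding $\gamma(t)G(\xi)$ to $A^{(k)}$, with $\gamma$
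smooth and $|\gamma|\le\gamma_k$ on $I_k$, changes the solution at time $t_k$
with datum $\un_{F_{k+1}}$ at time $t_{k+1}$ by at most $2^{-k}$ in $L^1$. To see
this, use (K1) to replace the datum by a nearby smooth one. For smooth data, the
viscous approximations for $A^{(k)}$ have spatial gradients bounded in $L^1$,
uniformly in the viscosity \cite{Kru}. They therefore solve the perturbed viscous
equation up to a residual of $L^1$ norm $O(\gamma_k)$. The claim follows from the
$L^1$ contraction for that equation, on letting the viscosity tend to zero.

Choose $\gamma\in C^\infty(\R)$ with $\gamma=0$ on $(-\infty,0]$ and
$0<\gamma\le\gamma_k$ on each $I_k$, and set
$$
 A=\sum_{k\ge1}A^{(k)}+\gamma(t)G(\xi).
$$
This flux is smooth and divergence free in $x$. Let $u^k$ be the entropy solution
on $[t_k,1]$ with $u^k(t_k)=\un_{F_k}$. By (K1),
$\norm{u^{k+1}(t)-u^k(t)}_1\le2^{1-k}$ for $t\ge t_k$. Hence $u^k$ converges to
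an entropy solution $u\in C((0,1];L^1(\T^2))$ with $0\le u\le1$ and
\begin{equation}\label{eq:close}
 \norm{u(t_k)-\un_{F_k}}_1\le2^{2-k}.
\end{equation}

Since $P_k\to\infty$, we have $\un_{F_k}\rightharpoonup\frac12$. By the equation,
$t\mapsto\int u(t)\phi\,dx$ is Lipschitz on $(0,1]$ for every smooth $\phi$.
Therefore $u(t)\rightharpoonup\frac12$ as $t\to0$. The constant $\frac12$ is a
solution, so $\norm{u(t)-\frac12}_1$ is nonincreasing in $t$. By
\eqref{eq:close} it tends to $\frac12$ as $t\to0$. This proves (ii). Because
$|u-\frac12|\le\frac12$, we get $|u(t)-\frac12|\to\frac12$ in $L^1$, which rules
out strong convergence on any set of positive measure.

For $d>2$, regard $u$ as independent of $x_3,\dots,x_d$, extend each $A^{(k)}$ by
zero components, and take $G=(\xi^3,\dots,\xi^{d+2})$.

It remains to check (i). At a given point with $0<t\le1$, at most one of the
fluxes \eqref{eq:Aw}, \eqref{eq:burgers} is active. Thus
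$\partial_\xi A=\vartheta(\xi)V+\gamma(t)G'(\xi)$ for some vector $V$, where
$\vartheta(\xi)$ is $\theta'(\xi)$ or $\xi$. The line splits into at most three
intervals, on each of which $\vartheta$ is either affine, or analytic and not a
polynomial. Suppose that $\zeta_0+\zeta\cdot\partial_\xi A$ vanishes on a set of
positive measure. Then it vanishes identically on one of these intervals. There
$(\zeta\cdot V)\vartheta$ is a polynomial, and hence is affine. The coefficients
of $\xi^2,\dots,\xi^{d+1}$ give $\zeta=0$, and then $\zeta_0=0$.
\end{proof}

\begin{rema}
Theorem \ref{th1}(ii) also fails on lateral boundaries, for every $d\ge2$. Denote
the time variable of Theorem \ref{th3} by $s$, and cut off $A$ in $\xi$ outside
$[0,1]$. Take $t=s+x_1$ as the new time and $(s,x_2,\dots,x_d)$ as the space
variables. The equation becomes
$$
 \partial_t\bigl(u+A_1(X,u)\bigr)+\partial_su
 +\sum_{j\ge2}\partial_{x_j}A_j(X,u)=0 .
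$$
The flux $A$ vanishes at $s=0$. For small $s$, the relation $v=u+A_1(X,u)$
therefore has a smooth increasing inverse $u=U(X,v)$, and $v$ solves a
conservation law with the smooth flux $(U,A_2(X,U),\dots,A_d(X,U))$. It is an
entropy solution, because \eqref{eq:entropy} for $v$ and $k$ is Kru\v zkov's
inequality comparing $u$ with the smooth function $U(\cdot,k)$. On the lateral
boundary $\{s=0\}$ we have $b\equiv-1$, and $v=u+O(s)$ has no strong trace there.
\end{rema}

\end{document}
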